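\documentclass[11pt,oneside]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{The Two Sample Revenue Guarantee of\\ Empirical Revenue Maximization to Three Decimal Places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller offers one item to one buyer whose valuation has an unknown regular distribution. She sees two independent samples and uses the Empirical Revenue Maximizing (ERM) mechanism. We prove that her expected revenue is at least $.61$ times the optimum, and that it can be less than $.61021$ times the optimum. The best previous bounds, due to Ahunbay and Vetta~\cite{AV21}, were $.5914$ and $.61035$. The proof reduces the problem to an inequality in two real variables and uses no optimization solver. We also answer a question of~\cite{AV21} by showing that no revenue curve with finitely many linear pieces is a worst case.
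\end{abstract}

\section{Introduction}

We consider the sale of one item to a buyer whose valuation is drawn from a \emph{regular} distribution $F$. A seller who knows $F$ can do no better than to post the \emph{monopoly price}, which maximizes price times probability of sale~\cite{Myerson81}. A seller who only has samples from $F$ can post the monopoly price of their empirical distribution. This is the \emph{Empirical Revenue Maximizing} (ERM) mechanism.

How much of the optimal revenue does this mechanism secure when samples are scarce? For one sample, Dhangwatnotai et al.~\cite{DRY10} proved that the answer is one half. Huang et al.~\cite{HMR15} showed that no deterministic rule does better, while Fu et al.~\cite{FILS15} showed that a randomized rule does.

Two samples have proved much harder to analyze. Write $\alpha$ for the worst-case ratio of ERM in this case. Babaioff et al.~\cite{BGMM18} proved $\alpha\ge .509$. Using semidefinite programs, Daskalakis and Zampetakis~\cite{DZ20} obtained a guarantee of $.558$ for a rounded variant of ERM. Ahunbay and Vetta~\cite{AV21} then proved $.5914\le\alpha\le .61035$ by solving several hundred mixed-integer linear programs. Their lower bound took about twelve days to compute, and they did not expect substantially finer grids to be tractable. To our knowledge these remain the best bounds on $\alpha$. They also asked whether the worst revenue curve consists of three linear pieces, as their numerical solutions suggested.

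A related line of work designs other pricing rules. In particular, Allouah et al.~\cite{ABB22} obtain a two sample guarantee of about $.615$ by rescaling an order statistic. That rule is not ERM, and its guarantee gives no bound on $\alpha$.

\subsection{Our Results}

We improve both bounds on $\alpha$, reducing the gap between them by a factor of $90$.

\begin{theorem}\label{thm:main}
The worst-case ratio of ERM with two samples satisfies $.61\le\alpha<.61021$.
\end{theorem}

We also answer the question about three-piece curves in the negative.

\begin{theorem}\label{thm:pl}
Every nonzero concave revenue curve consisting of finitely many linear pieces has ratio strictly greater than $\alpha$.
\end{theorem}

Our starting point is the quantile space formulation of~\cite{AV21}. As in~\cite{BGMM18}, we split the revenue according to the positions of the samples relative to the monopoly price. Comparing a revenue curve with its chords is also a familiar device; see~\cite{DRY10,ABB22}. The difficulty is that the revenue of ERM is not monotone in the curve: raising the curve may cause the mechanism to select a worse sample. Our contribution is a sequence of comparisons that remain valid despite this, and that lose almost nothing near the worst case. The numerical part of the proof consists of evaluating explicit elementary functions at a few dozen stated points.

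\subsection{Overview of Paper}

Section~\ref{sec:prelim} sets up the problem. Section~\ref{sec:red} treats low, high and intermediate prices in turn, and arrives at a function of two variables. Section~\ref{sec:res} bounds this function, gives a nearly matching distribution, and proves Theorem~\ref{thm:pl}. We close with some open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Mechanism in Quantile Space}

We index prices by their probability of sale $q$, which is one minus the quantile used in~\cite{AV21}. A \emph{revenue curve} is a continuous concave function $R:[0,1]\to\mathbb R_+$ that is not identically zero. The price at $q$ is $v(q)=R(q)/q$, a non-increasing function. Given samples at $x<y$, ERM posts $v(x)$ if $v(x)>2v(y)$, and $v(y)$ otherwise. Its expected revenue is therefore $2J(R)$, where
\[
J(R)=\int_0^1\Phi_R(x)\,dx,\qquad \Phi_R(x)=\int_x^{b}R(y)\,dy+(1-b)R(x),
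\]
and $b=b(x)=\max\{y\le1: v(y)\ge v(x)/2\}$.

We use two facts from~\cite[Corollaries 2.3 and 2.5]{AV21}. First, the pairs with $v(x)=2v(y)$ form a null set, so tie-breaking is immaterial. Second, the infimum over regular distributions equals the infimum over revenue curves:
\begin{equation}\label{eq:alpha}
\alpha=\inf_R\ \frac{2J(R)}{\max R}.
\end{equation}

By the first fact, $J$ is continuous under bounded pointwise convergence on $(0,1)$. We can approximate $R$ by $\min\{R(q),Mq,M(1-q)\}$ for large $M$, pass to a Bernstein polynomial, and add a small multiple of $q(1-q)$. So for the lower bound we may assume that $R$ is a strictly concave polynomial with $R(0)=R(1)=0$ and $\max R=R(m)=1$ for some $m\in(0,1)$. Throughout, we write
\[
n=1-m,\qquad \mu=1/m.
\]

\subsection{Splitting at the Monopoly Price}

Let $\ell(x)=R(mx)$. This is a \emph{left curve}: a strictly concave polynomial, increasing on $[0,1]$, with $\ell(0)=0$ and $\ell(1)=1$. The ratio $u(x)=\ell(x)/x\ge1$ is the price in units of the monopoly price. Put $\bar u(x)=\min\{u(x),2\}$. Separating the pairs with $x<y<m$, with $x<m<y$, and with $m<x<y$ gives
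\begin{equation}\label{eq:split}
J(R)=m^2J(\ell)+mnB+n^2C.
\end{equation}
Here $n^2C=\int_m^1\Phi_R$ and $B=\int_0^1\beta(x)\,dx$, where
\begin{equation}\label{eq:beta}
n\beta(x)=\int_m^bR(y)\,dy+(1-b)\ell(x),\qquad v(b)=\frac{\bar u(x)}{2m}.
\end{equation}

On $[m,1]$ we compare $R$ with its chord $T(q)=(1-q)/n$. For $u\in[1,2]$ set
\[
Y=2m+nu=u+m(2-u),\qquad z=u/Y\in[1/(1+m),1].
\]
When these appear as functions of $x$, they are evaluated at $\bar u(x)$. If $R=T$ on $[m,1]$, then $b=2m/Y$ and $T(b)=z$ in~\eqref{eq:beta}, while $b(x)=2x/(1+x)$ for $x>m$. In that case $B$ and $C$ take the values $B_m(\ell)$ and $C_m$ given by
\begin{align}
B_m(\ell)&=\int_0^1\psi(x)\,dx,\qquad \psi=z\ell+\frac{1-z^2}{2},\nonumber\\
n^2C_m&=\frac1n\int_m^1(1-x)^2\Big(1-\frac{x^2}{2(1+x)^2}\Big)dx
=\frac{n^2}6-\frac n2-\frac52-\frac1{1+m}+\frac6n\ln\frac2{1+m}.\label{eq:C}
\end{align}
Since $x^2/(1+x)^2\le x/4$, we have
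\begin{equation}\label{eq:Clow}
C_m\ge\frac7{24}+\frac n{32}.
\end{equation}
For any left curve and \emph{any} $m\in[0,1]$, define
\[
J_m(\ell)=m^2J(\ell)+mnB_m(\ell)+n^2C_m.
\]
The last term is $0$ at $m=1$, so $J_1(\ell)=J(\ell)$. We use the same notation when $\ell$ is merely concave and non-decreasing.

\subsection{An Interpolation Lemma}

We will pass from finitely many points to an interval as follows.

\begin{lemma}\label{lem:interp}
Let $K\ge0$, and suppose that $f''\le K$ on $[a,b]$ and $f(a),f(b)\ge0$. If $\sqrt{f(a)}+\sqrt{f(b)}\ge(b-a)\sqrt{K/2}$, then $f\ge0$ on $[a,b]$.
\end{lemma}
\begin{proof}
The value of $f$ at $(1-\lambda)a+\lambda b$ is at least
\[
(1-\lambda)f(a)+\lambda f(b)-\tfrac K2\lambda(1-\lambda)(b-a)^2\ \ge\ \big((1-\lambda)\sqrt{f(a)}-\lambda\sqrt{f(b)}\big)^2.\qedhere
\]
\end{proof}

\section{Reduction to Two Variables}\label{sec:red}

\subsection{Low Prices: Passing to the Chord}

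Let $\Delta=R-T$ on $[m,1]$. This function is concave and non-negative, with $\Delta(m)=0$. When both samples lie below the monopoly price, the chord is the worst case.

\begin{lemma}\label{lem:C}
$C\ge C_m$.
\end{lemma}
\begin{proof}
For any revenue curve, concavity and $R(b)\ge R(x)b/(2x)$ give
\begin{equation}\label{eq:Phi}
\Phi_R(x)\ge R(x)\big(1-x-\lambda(b)\big),\qquad
\lambda(b)=\frac{(b-x)(2x-b)}{4x}\le\min\Big\{\frac{1-x}4,\frac x{16}\Big\}.
\end{equation}
Fix $x\in(m,1)$. For $T$ the first inequality is an equality, with $b$ replaced by $b_0=2x/(1+x)$. For our curve $R$, we have $R(x)b/(2x)=R(b)\ge R(x)(1-b)/(1-x)$, so $b\ge b_0$. Writing $D=\max\Delta$,
\[
\frac{b-b_0}{nb_0}=\frac b{2x}T(x)-T(b)=\Delta(b)-\frac b{2x}\Delta(x)\le D-\frac{\Delta(x)}2.
\]
Also $\lambda'\le1/4$ on $[x,1]$. Hence
\[
\Phi_R(x)-\Phi_T(x)\ge\tfrac34(1-x)\Delta(x)-\tfrac14T(x)(b-b_0)\ge(1-x)\Big(\tfrac78\Delta(x)-\tfrac14D\Big).
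\]
The graph of $\Delta$ lies above a triangle with base $[m,1]$ and height $D$, so $\int_m^1(1-x)\Delta(x)\,dx\ge n^2D/6$. Integrating gives $C-C_m\ge(\frac7{48}-\frac18)D\ge0$.
\end{proof}

For samples on opposite sides of the monopoly price we prove a dichotomy.

\begin{lemma}\label{lem:B}
$B\ge\min\{B_m(\ell),\ .5985+n/40\}$.
\end{lemma}
\begin{proof}
Write $u$ for $\bar u(x)$. With $b$ as in~\eqref{eq:beta}, set $\theta=(b-m)/n$ and $\delta=\theta-(1-z)$. As $R\ge T$ and $b\le1$, we have $0\le\delta\le z$. Moreover $R(b)=z+nu\delta/(2m)$. Concavity gives $\beta\ge\theta(1+R(b))/2+(1-\theta)\ell$. Expanding and discarding the non-negative term in $\delta^2$, we get
\begin{equation}\label{eq:lin}
\beta\ge\psi+\gamma\delta,\qquad\text{where }\gamma=\rho-\ell\text{ and }\rho=\tfrac12+z-\tfrac u4.
\end{equation}
Let $r=(1+z)/2$. Then $\rho\ge r\ge\frac34+\frac n8$, and so for each $\delta'\in[0,z]$,
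\begin{equation}\label{eq:comb}
\psi+\gamma\delta'\ge(z-\delta')\ell+(1-z+\delta')r\ge\min\{\ell,r\}.
\end{equation}
The function $\rho$ is concave in $u$, with $\rho(1)=\frac14+\frac1{1+m}$ and $\rho(2)=1$. If $m\le1/3$ then $\gamma\ge0$ and $B\ge B_m(\ell)$. So assume $m>1/3$.

\emph{Step 1: replacing $\delta$ by an explicit function.} By concavity, $\min\{\rho,1\}$ is non-decreasing in $u$. Thus $\{x:\gamma<0\}$ is empty or a final segment of $[0,1]$. Put $\omega=(2-u)/(uY)\in[0,z]$. If $u=2$ then $\delta=\omega=0$. If $u<2$, let $d=\Delta(b)/\theta$. This lies in $[0,1]$ because $R\le1$, and it is non-decreasing in $u$ because $\Delta$ is concave and $b$ decreases with $u$. From $d(1-z+\delta)=\Delta(b)=\delta Y/(2m)$ we obtain
\[
\frac\delta\omega=\frac{2m^2d\,u}{nu+2m(1-d)}.
\]
The right side is non-decreasing in both $d$ and $u$, so $\delta/\omega$ is non-increasing in $x$. Hence there is a constant $\kappa\ge0$ with $\delta\le\kappa\omega$ where $\gamma<0$, and $\delta\ge\kappa\omega$ elsewhere.

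Let $\beta^*=\min\{\psi+\gamma\omega,r\}$. If $\kappa\le1$, then $\beta\ge\psi+\kappa\gamma\omega\ge(1-\kappa)\psi+\kappa\beta^*$. If $\kappa>1$, then $\beta\ge\psi+\gamma\omega$ where $\gamma\ge0$. Where $\gamma<0$ we have $\ell>r$, and so $\beta\ge r$ by~\eqref{eq:lin} and~\eqref{eq:comb}. In both cases,
\[
B\ge\min\Big\{B_m(\ell),\int_0^1\beta^*\Big\}.
\]

\emph{Step 2: bounding $\int\beta^*$.} Let $w=u(z-\omega)\in[0,2]$ and $V=2m+u+1$. Then $2-w=(2-u)V/Y$ and $1-z+\omega=(2-u)(mu+1)/(uY)$. We claim that
\begin{equation}\label{eq:quad}
(1-z+\omega)r\ge\tfrac2{27}(2-w)(5-w).
\end{equation}
Clearing denominators, it suffices to show that
\[
27(mu+1)(Y+u)-4uV\big(3Y+(2-u)V\big)\ge0.
\]
This expression is quadratic in $m$ with leading coefficient $-13u(2-u)\le0$, so we need only check $m=1/3$ and $m=1$. Its values there are, respectively,
\[
\tfrac19\big[(6u^2-2u-14)^2+(2-u)(33u-17)\big]\quad\text{and}\quad 2-17a+63a^2+32a^3+4a^4,
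\]
where $a=u-1$. Both are non-negative for $u\in[1,2]$, the second because $17^2<8\cdot63$. This proves~\eqref{eq:quad}.

Since $\ell\ge ux$ and $r>20/27$, inequalities~\eqref{eq:comb} and~\eqref{eq:quad} imply
\[
\beta^*(x)\ge\min_{0\le w\le2}\Big[wx+\tfrac2{27}(2-w)(5-w)\Big]=
\begin{cases}
2x-\frac{27}8(x-\frac29)_+^2& x\le\frac{14}{27},\\[2pt]
\frac{20}{27}&x\ge\frac{14}{27}.
\end{cases}
\]
We use this on $[0,\frac34]$. On $[\frac34,1]$ we use $\beta^*\ge\min\{x,\frac34+\frac n8\}$, which follows from~\eqref{eq:comb}. As $n\le2/3$,
\[
\int_0^1\beta^*\ge\frac{899}{2187}+\frac3{16}+\frac n{32}-\frac{n^2}{128}\ge.5985+\frac n{40}.\qedhere
\]
\end{proof}

\subsection{High Prices: A Pointwise Optimization}

We now bound $J_m(\ell)$ for an arbitrary left curve $\ell$ and $m\in(0,1]$. By continuity we may assume $\ell'(0)>2$: replace $\ell$ by $(1-\epsilon)\ell+\epsilon(1-(1-x)^M)$ with $M>2/\epsilon$. Let $X(p)$ be the measure of $\{x:u(x)>p\}$, and put $\tau=X(2)\in(0,\frac12)$.

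For $t\in(0,\frac12]$, let $L_t$ be the line through $(t,2t)$ and $(1,1)$. Define
\[
\ell_t(x)=\min\{2x,L_t(x)\},\qquad\hat\ell(x)=\min\{2x,\ell(x)\}.
\]
We have $L_\tau(x)=c+\sigma x$, where
\[
k=\frac\tau{1-2\tau},\qquad c=\frac k{1+k},\qquad\sigma=\frac1{1+k}.
\]
The damage done by prices above twice the monopoly price will be bounded by
\begin{equation}\label{eq:Lambda}
P_\mu(\tau)=c\Lambda_\mu(k)+\frac{\tau^3}6,\qquad
\Lambda_\mu(k)=\frac1k\int_0^1\max_{0\le h\le\frac k{2k+y}}\big[y(k+y)h-(\mu k+y^2)h^2\big]\,dy.
\end{equation}

\begin{lemma}\label{lem:top}
\[
J_m(\ell)\ge m^2\Big[\int_0^1x\hat\ell\,dx-\tau\int_0^1(\hat\ell-\ell_\tau)\,dx-P_\mu(\tau)\Big]+mnB_m(\hat\ell)+n^2C_m.
\]
\end{lemma}
\begin{proof}
Let $N(\ell)=\iint_{u(x)>2u(y)}(\ell(y)-\ell(x))\,dx\,dy$, so that $J(\ell)=\int_0^1x\ell\,dx-N(\ell)$. Since $z=1$ on $[0,\tau]$,
\begin{equation}\label{eq:exact}
\begin{split}
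J_m(\ell)&=m^2\Big[\int_0^1x\hat\ell\,dx-\Pi\Big]+mnB_m(\hat\ell)+n^2C_m,\\
\text{where}\quad \Pi&=N(\ell)-\int_0^\tau(x+\mu-1)(\ell(x)-2x)\,dx.
\end{split}
\end{equation}
Let $\tilde\ell$ equal $\ell$ on $[0,\tau]$ and $L_\tau$ on $[\tau,1]$. Every pair counted in $N(\ell)$ has $x<\tau$ and is also counted in $N(\tilde\ell)$, whose integrand is non-negative. Therefore
\[
N(\ell)\le N(\tilde\ell)+\tau\int_0^1(\hat\ell-\ell_\tau).
\]
Set $\tilde u(y)=\tilde\ell(y)/y$, $\zeta(y)=X(2\tilde u(y))$, and $S(p)=\int_0^1(\ell(x)-px)_+\,dx=\frac12\int_p^\infty X^2$. Integrating first over $x\in[0,\zeta(y)]$ gives
\[
N(\tilde\ell)=\int_0^1\big[\tilde u\,(y\zeta-\zeta^2)-S(2\tilde u)\big]\,dy.
\]
For $y\le\tau$ the integrand is at most $y\ell(y)/4$. This range thus contributes at most $\tau^3/6+\int_0^\tau x(\ell(x)-2x)\,dx$.

For $y\ge\tau$ we have $\tilde u=\sigma+c/y$, so $\frac d{dy}S(2\tilde u)=c\zeta^2/y^2$. As $S(4)\ge0$,
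\begin{equation}\label{eq:S}
\int_\tau^1S(2\tilde u)\,dy+(\mu-1)S(2)\ge\int_\tau^1(\mu-y)\frac{c\zeta^2}{y^2}\,dy.
\end{equation}
Note that $S(2)=\int_0^\tau(\ell(x)-2x)\,dx$. Combining these estimates and writing $\zeta=yh$,
\[
\Pi\le\tau\int_0^1(\hat\ell-\ell_\tau)+\frac{\tau^3}6+\sigma\int_\tau^1\big[y(k+y)h-(\mu k+y^2)h^2\big]\,dy.
\]
Finally, $\ell\le L_\tau$ on $[0,\tau]$ by concavity. Hence $2\tilde u\zeta\le c+\sigma\zeta$, that is, $h\le k/(2k+y)$. The maximum in~\eqref{eq:Lambda} is non-negative for every $y$, so the last term is at most $c\Lambda_\mu(k)$.
\end{proof}

Next we bound $P_\mu$ by two lines, with intercepts
\[
e_{3/10}(\mu)=.0065+.0015\,(\tfrac52-\mu)_+,\qquad e_{1/4}(\mu)=.0105+.0029\,(\tfrac52-\mu)_+.
\]

\begin{lemma}\label{lem:lines}
If $\mu\ge1$, $\tau\in(0,\frac12)$ and $s\in\{\frac3{10},\frac14\}$, then $P_\mu(\tau)\le s\tau+e_s(\mu)$.
\end{lemma}
\begin{proof}
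By~\eqref{eq:Lambda}, $P_\mu$ is convex and non-increasing in $\mu$. So we may take $\mu\in\{1,\frac52\}$. The claim is equivalent to
\[
k\Lambda_\mu(k)\le\Theta(k):=(1+k)\big(s\tau+e_s(\mu)-\tau^3/6\big),\qquad\tau=\frac k{1+2k}.
\]
Here $\Theta(k)=(1+2k)\,\vartheta(\frac k{1+2k})$, where $\vartheta(\tau)=(1-\tau)(s\tau+e_s(\mu)-\tau^3/6)$ is concave on $[0,\frac12]$. Hence $\Theta$ is concave.

The constraint on $h$ in~\eqref{eq:Lambda} binds exactly when $y^3+ky^2+2k^2y\ge2\mu k^2$. Including the factor $1/k$, the integrand is
\[
I_1=\frac y2+\frac{y^3/2-\mu k^2}{(2k+y)^2}\quad\text{if it binds},\qquad I_2=\frac{y^2(k+y)^2}{4k(\mu k+y^2)}\quad\text{otherwise}.
\]
It is always at most $\min\{y,I_2\}$.

\emph{The range $k\le.03$.} We have $\Lambda_\mu\le1/2$. Also $\Theta(k)\ge k/2$ in this range, since $\Theta(0)>0$ and $\Theta(.03)>.015$.

\emph{The range $k\ge1$.} Here $\tau\ge1/3$. From $(k+y)^2\le(1+k)(k+y^2)$ we get $cI_2\le y^2/4$. Thus $P_\mu(\tau)\le\frac1{12}+\frac{\tau^3}6\le\frac\tau4+.0065$. By convexity, the last inequality need only be checked at $\tau=\frac13$ and $\tau=\frac12$.

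\emph{The range $.03\le k\le1$.} Since $k\ge\mu/96$,
\[
\partial_k^2I_1=\frac{2y(6y^2-\mu y+4\mu k)}{(2k+y)^4}\ge0,\qquad
\partial_k^2I_2=\frac{y^2}2\Big(\frac1{k^3}-\frac{\mu(\mu-y)^2}{(\mu k+y^2)^3}\Big)\ge0.
\]
For fixed $y$ there is at most one transition between $I_1$ and $I_2$. Their first derivatives agree there, because $I_2-I_1$ is $(\mu k+y^2)/k$ times the squared distance from the unconstrained maximizer to $k/(2k+y)$. So $\Lambda_\mu$ is convex in this range.

To evaluate it, let $y_0$ be the smaller of $1$ and the positive root of $y^3+ky^2+2k^2y=2\mu k^2$, and put $a=\mu k$. Then
\begin{align*}
\Lambda_\mu(k)={}&\frac1{4k}\Big[\frac{(k+y_0)^3-k^3}3-ay_0-ak\ln\Big(1+\frac{y_0^2}a\Big)+(a-k^2)\sqrt a\arctan\frac{y_0}{\sqrt a}\Big]\\
&+\frac{1-y_0^2}2-2k(1-y_0)+6k^2\ln\frac{2k+1}{2k+y_0}-\frac{k^2(4k+\mu)(1-y_0)}{(2k+y_0)(2k+1)}.
\end{align*}
Table~\ref{tab:one} lists upper bounds $\bar\Lambda_\mu$ on this expression at nine points. Their linear interpolation, also denoted $\bar\Lambda_\mu$, lies above $\Lambda_\mu$. Let $f=\Theta-k\bar\Lambda_\mu$. Between consecutive points $k<k'$ we have $f''\le2|\bar\Lambda_\mu'|$, and the table shows that
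\[
\sqrt{f(k)}+\sqrt{f(k')}\ge\sqrt{(k'-k)\big(\bar\Lambda_\mu(k)-\bar\Lambda_\mu(k')\big)}.
\]
Lemma~\ref{lem:interp} gives $f\ge0$.
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{l|ccccccccc}
$k$&.03&.06&.08&.11&.15&.2&.3&.5&1\\\hline
$\bar\Lambda_{5/2}$&.4397&.3921&.3653&.3309&.2931&.2554&.2011&.1390&.0825\\
$\sqrt f$, $s=3/10$&.047&.019&.009&.026&.054&.086&.140&.220&.343\\
$\sqrt f$, $s=1/4$&.070&.042&.026&.011&.031&.061&.113&.189&.304\\\hline
$\bar\Lambda_{1}$&.4468&.4069&.3851&.3574&.3275&.2980&.2558&.2061&.1534\\
$\sqrt f$, $s=3/10$&.065&.043&.030&.016&.021&.041&.079&.136&.227\\
$\sqrt f$, $s=1/4$&.095&.074&.061&.045&.028&.022&.045&.095&.174
\end{tabular}
\caption{Upper bounds on $\Lambda_\mu$, and lower bounds on the resulting values of $\sqrt f$.}\label{tab:one}
\end{table}

\subsection{Intermediate Prices: A Crossing Argument}

It remains to replace $\hat\ell$ by one of the curves $\ell_t$. We cannot simply take $t=\tau$, because lowering the curve can increase the revenue. Instead we choose a line that crosses $\ell$ exactly where the marginal effect of the curve changes sign.

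\begin{lemma}\label{lem:mid}
Let $Q(g)=m\int_0^1(x-\tau)g(x)\,dx+nB_m(g)$. Then $Q(\hat\ell)\ge Q(\ell_t)$ for some $t\in[\tau,\frac12]$.
\end{lemma}
\begin{proof}
If $m=1$, take $t=\tau$. So let $m<1$. For smooth $f$, Fubini's theorem gives
\begin{equation}\label{eq:fubini}
(j+1)\int_0^1x^jf(\bar u(x))\,dx=f(1)+\int_1^2f'(u)X(u)^{j+1}\,du.
\end{equation}
Hence, up to a constant independent of the curve, $Q(\hat\ell)$ equals $\int_1^2H(u,X(u))\,du$, where
\[
H(u,\xi)=\frac{m\xi^3}3-\frac{m\tau\xi^2}2+\frac{n(uz)'\xi^2}2-nzz'\xi
\]
and primes denote derivatives in $u$. The same holds for $Q(\ell_t)$, with $X$ replaced by
\[
X_t(u)=\frac t{t+(1-t)(u-1)}.
\]
Using $zz'=2mu/Y^3$ and $(uz)'=u(Y+2m)/Y^2$, we find $\partial_\xi H=nzz'(\Xi-1)$, where
\[
\Xi(u,\xi)=G\xi+\frac{2m^2Y}{nu(Y+2m)^2}\,(G\xi)^2\Big(1-\frac\tau\xi\Big),\qquad G=\frac{Y(Y+2m)}{2m}.
\]
Note that $\Xi$ increases with $\xi$ for $\xi\ge\tau$, and that $\Xi(1,1)\ge G(1)>1$.

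Fix $t\in[\tau,\frac12]$. We claim that $u\mapsto\Xi(u,X_t(u))$ has negative derivative wherever it equals $1$. As $G$ is convex, $G-1-(u-1)G'$ is non-increasing on $[1,2]$. Its value at $2$ is $2+m$, so it is positive throughout. At a point where $\Xi=1$ we have $X_t\le1/G$, and therefore
\[
-\frac{X_t'}{X_t}=\frac{1-X_t}{u-1}\ge\frac{1-1/G}{u-1}>\frac{G'}G.
\]
So $(GX_t)'<0$ there. The other factors in $\Xi$ are non-negative and non-increasing in $u$, which proves the claim. In particular, $\Xi(u,X_t(u))$ equals $1$ at most once. It is larger before that point and smaller after it.

Now choose $u_0\in(1,2]$ with $\Xi(u_0,X(u_0))=1$. If there is no such point, let $u_0=2$; then $\Xi(2,X(2))>1$ by continuity. The line meeting $\ell$ at $X(u_0)$ and at $1$ is $L_t$ for some $t\in[\tau,\frac12]$. By the concavity of $\ell$ and the claim,
\begin{align*}
X\ge X_t\quad&\text{and}\quad\Xi(u,X_t)\ge1&&\text{on }[1,u_0],\\
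\tau\le X\le X_t\quad&\text{and}\quad\Xi(u,X_t)\le1&&\text{on }(u_0,2].
\end{align*}
In both ranges $H(u,X(u))\ge H(u,X_t(u))$. Integrating completes the proof.
\end{proof}

We can now define our function of two variables:
\begin{equation}\label{eq:W}
W_s(m,t)=m^2\Big[\frac13+\frac{t(1+t)}6-st-e_s(1/m)\Big]+mnB_m(\ell_t)+n^2C_m,
\end{equation}
with $W_s(0,t)=C_0$. It is elementary. Indeed, put $a=2t$, $p=1+m$ and $d=p-a$. Integrating over $[t,1]$ in the variable $2mx+nL_t(x)$ gives
\begin{equation}\label{eq:Bt}
B_m(\ell_t)=t^2+(1-t)\Big[\frac12+\frac{(1-a)^2(m+a)+4ma(1-a)-m^2a/p}{2d^2}-\frac{ma(1-pa)}{d^3}\ln\frac pa\Big].
\end{equation}

\begin{corollary}\label{cor:W}
For every left curve $\ell$, $m\in(0,1]$ and $s\in\{\frac3{10},\frac14\}$,
\[
J_m(\ell)\ge\inf_{0<t\le1/2}W_s(m,t).
\]
\end{corollary}
\begin{proof}
We have $\int_0^1\ell_t=(1+t)/2$ and $\int_0^1x\ell_t=\frac13+t(1+t)/6$. By Lemmas~\ref{lem:top} and~\ref{lem:mid}, for some $t\ge\tau$,
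\[
J_m(\ell)\ge m^2\Big[\frac13+\frac{t(1+t)}6-\frac{\tau(t-\tau)}2-P_\mu(\tau)\Big]+mnB_m(\ell_t)+n^2C_m.
\]
Since $\tau/2\le s$, Lemma~\ref{lem:lines} gives $\tau(t-\tau)/2+P_\mu(\tau)\le st+e_s(\mu)$.
\end{proof}

\subsection{Curvature Estimates}

Two estimates let us bound $W_s$ everywhere from its behaviour at a few points.

\begin{lemma}\label{lem:t}
$\partial_t^2W_s\ge m^2/3$.
\end{lemma}
\begin{proof}
It suffices to show that $B_m(\ell_t)$ is convex in $t$ when $m<1$. By~\eqref{eq:fubini}, it equals a constant plus $\int_1^2[\frac12(uz)'X_t^2-zz'X_t]\,du$. The second term is convex because $X_t(u)$ is concave in $t$. For the first, $(uz)'=(1-4m^2/Y^2)/n$ is non-negative and non-decreasing in $u$. That term is thus a non-negative mixture of the functions
\[
\int_{u_0}^2X_t^2\,du=\frac{(2-u_0)t^2}{u_0-1+(2-u_0)t},\qquad u_0\in[1,2],
\]
each of which is convex in $t$.
\end{proof}

\begin{lemma}\label{lem:m}
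For $m\ne.4$, the derivative $\partial_m^2W_s$ is at most $\frac32$ on $[0,.2]$, at most $\frac34$ on $[.2,.36]$, and at most $\frac12$ on $[.36,1]$.
\end{lemma}
\begin{proof}
We have $t(1+t)/6\le st$, and $m^2e_s(1/m)$ is a convex quadratic on each side of $m=.4$. So the first term of~\eqref{eq:W} contributes at most $2/3$.

Next, $n^2C_m=\frac{n^2}3-\frac12\int_0^1f(2-n\theta)\,d\theta$, where $f(y)=(y-1)^2(2-y)^2/y^2$. Since $f''(y)=24y^{-4}-24y^{-3}+2\ge-17/32$, this term contributes at most $\frac23+\frac{17}{192}$.

For the middle term, write $\ell_t(x)=ux$ with $u\in[1,2]$. Differentiating at fixed $x$,
\[
\partial_m^2(mn\psi)=-1+z^3(\chi-4x),\qquad\chi=\frac6Y-\frac2u-1.
\]
Suppose $\chi\le\bar\chi$ on $[1,2]$, where $0\le\bar\chi\le4$. Using $1/(1+m)\le z\le1$ and summing the three contributions,
\[
\partial_m^2W_s\le\frac{27}{64}+\frac{\bar\chi^2}8-\frac{(4-\bar\chi)^2}{8(1+m)^3}.
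\]
Now $\chi$ is non-increasing in $m$. We may take $\bar\chi=3,\,2,\,\frac32,\,\frac98$ for $m\ge0,\,\frac15,\,\frac13,\,\frac12$ respectively. These four assertions reduce to the non-negativity on $[1,2]$ of
\[
u-1,\qquad(3u-1)(u-1),\qquad(5u-4)(u-1),\qquad17u^2-46u+32.
\]
On $[0,.2]$, $[.2,.36]$, $[.36,.5]$ and $[.5,1]$, the resulting bounds are less than $1.48$, $.73$, $.48$ and $.46$.
\end{proof}

\section{Results: Lower and Upper Bounds}\label{sec:res}

\subsection{The Lower Bound}

\begin{lemma}\label{lem:final}
Every left curve satisfies $J_m(\ell)\ge.305$ for all $m\in(0,1]$, and $J(\ell)\ge.308$.
\end{lemma}
\begin{proof}
Table~\ref{tab:two} records values of $W_s$, obtained from~\eqref{eq:C}, \eqref{eq:W} and~\eqref{eq:Bt}. Differentiating the same formulas shows that $|\partial_tW_s|\le m/1000$ at each listed point. By Lemma~\ref{lem:t}, minimizing over $t$ then lowers the value by at most $\frac32\cdot10^{-6}$. Thus, in each row, $W_s(m,t)-.305\ge g^2$ for \emph{all} $t$.

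\begin{table}[ht]
\centering\small
\begin{tabular}[t]{cccc}
\multicolumn4c{$s=3/10$}\\
$m$&$t$&$W_s\ge$&$g$\\\hline
0&any&.325549&.143\\
.2&.0225&.307950&.054\\
.3&.0433&.305680&.026\\
.36&.056&.305180&.0133\\
.4&.065&.305082&.0089\\
.43&.072&.305055&.0073\\
.46&.079&.305087&.0092\\
.5&.089&.305200&.014\\
.55&.102&.305416&.020\\
.6&.117&.305667&.025
\end{tabular}\qquad\qquad
\begin{tabular}[t]{cccc}
\multicolumn4c{$s=1/4$}\\
$m$&$t$&$W_s\ge$&$g$\\\hline
.6&.092&.305677&.025\\
.7&.112&.306602&.039\\
.85&.159&.308025&.054\\
1&.25&.308066&.055
\end{tabular}
\caption{The evaluations used in Lemma~\ref{lem:final}.}\label{tab:two}
\end{table}

Consecutive rows $(m,g)$ and $(m',g')$ with the same $s$ satisfy $g+g'\ge(m'-m)\sqrt{K/2}$, where $K$ is the bound of Lemma~\ref{lem:m} on $(m,m')$. Apply Lemma~\ref{lem:interp} for each fixed $t$. It gives $W_{3/10}\ge.305$ for $m\le.6$, and $W_{1/4}\ge.305$ for $m\ge.6$. The first claim now follows from Corollary~\ref{cor:W}. The second follows from the row $m=1$, as $J(\ell)=J_1(\ell)$.
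\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
We must show that $J(R)\ge.305$. If $B\ge B_m(\ell)$, then~\eqref{eq:split} and Lemmas~\ref{lem:C} and~\ref{lem:final} give $J(R)\ge J_m(\ell)\ge.305$. Otherwise $B\ge.5985+n/40$ by Lemma~\ref{lem:B}. Using $J(\ell)\ge.308$, Lemma~\ref{lem:C} and~\eqref{eq:Clow},
\begin{align*}
J(R)-.305&\ge.003m^2+mn\Big(\frac n{40}-.0115\Big)+n^2\Big(\frac n{32}-\frac1{75}\Big)\\
&\ge.003m^2-.0115mn+\frac7{600}n^2.
\end{align*}
This quadratic form is positive definite, since $.0115^2<.00014=4\cdot.003\cdot\frac7{600}$.
\end{proof}

\subsection{The Upper Bound}

The proof above indicates how to build a bad distribution. The curve should be linear at low and intermediate prices, and at high prices $h$ should be close to the maximizer in~\eqref{eq:Lambda}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $m=21/50$, and define
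\[
1-F(p)=\begin{cases}
\dfrac{21}{21+29p}&0\le p\le1,\\[8pt]
\dfrac{2m}{27p-25}&1\le p\le\frac{50}{21},\\[8pt]
\dfrac{800m}{77(27p-50)^2}&\frac{50}{21}\le p<4,\\[8pt]
0&p\ge4.
\end{cases}
\]
This distribution is continuous except for an atom at $4$. The slope of its revenue curve is $-\frac{21}{29}$, $\frac{25}{27}$ and $\frac p2+\frac{25}{27}$ on the first three ranges, and $4$ on the atom. The slope is non-decreasing in the price, so the curve is concave, with its peak at $q=m$. Let $R$ be this curve scaled to have maximum $1$.

Then $R=T$ on $[m,1]$, so $J(R)=J_m(\ell)$ for $\ell(x)=R(mx)$. Also $\hat\ell=\ell_\tau$, with
\[
\tau=\tfrac2{29},\qquad k=\tfrac2{25},\qquad c=\tfrac2{27},\qquad\sigma=\tfrac{25}{27}.
\]
We evaluate the identity~\eqref{eq:exact}, in the notation of the proof of Lemma~\ref{lem:top}. Here $\tilde\ell=\ell$ and $S(4)=0$, so~\eqref{eq:S} is an equality and the range $y\le\tau$ contributes nothing. For $y>\tau$,
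\[
h(y)=\min\Big\{\frac{50y}{77},\frac k{2k+y}\Big\},
\]
with the transition at $y=7/25$. Moreover, $\int_0^\tau x(\ell(x)-2x)\,dx=\frac13\int_2^4X^3=\frac{2c}3\int_\tau^1yh^3\,dy$. Hence
\[
\Pi=\int_\tau^1\Big[\sigma y(k+y)h-\sigma(\mu k+y^2)h^2-\frac{2c}3yh^3\Big]dy.
\]
The integrand is a polynomial on $[\tau,\frac7{25}]$ and a rational function on $[\frac7{25},1]$. The two integrals exceed $.000592$ and $.026524$ respectively, so $\Pi>.027116$. The other terms satisfy
\[
m^2\int_0^1x\ell_\tau\,dx<.060968,\qquad B_m(\ell_\tau)<.591438,\qquad n^2C_m<.104845.
\]
By~\eqref{eq:alpha},
\[
\alpha\le2J(R)<2\,(.060968-.1764\cdot.027116+.2436\cdot.591438+.104845)<.61021.\qedhere
\]
\end{proof}

\subsection{Piecewise Linear Curves}

Finally, we show that finitely many linear pieces never suffice for a worst case.

\begin{proof}[Proof of Theorem~\ref{thm:pl}]
Let $R$ be piecewise linear with $\max R=1$. There are four cases.

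\emph{Case 1: $R(0)=1$.} Then $R(x)\ge1-x$, and~\eqref{eq:Phi} gives $2J(R)\ge2(\frac13-\frac1{96})>\alpha$.

\emph{Case 2: $0<R(0)<1$.} For small $t$, replace $R$ on $[0,t]$ by the segment from the origin to $(t,R(t))$. The maximum is unchanged, and $v(t)>2v(3t)$. So on the pairs with $x<t$ and $y>3t$, ERM selects $x$ both before and after the change. The contribution of these pairs to $J$ falls by $R(0)t(1-3t)/2$. The other affected pairs have measure $O(t^2)$. Thus the ratio strictly decreases.

In the remaining cases $R(0)=0$, and we let $\bar v=R'(0)\ge1$ be the highest price.

\emph{Case 3: $R(1)\ge\bar v/2$.} Then ERM always posts the lower sample. Let $R(m)=1$. Bounding $R$ by its chords on $[0,m]$ and $[m,1]$,
\[
2J(R)=2\int_0^1qR(q)\,dq\ge\frac{1+m}3+R(1)\,\frac{n(2+m)}3\ge\frac23>\alpha.
\]

\emph{Case 4: $R(1)<\bar v/2$.} Let $[0,q_0]$ be the maximal interval on which $v=\bar v$. On $[q_0,1]$, the slopes of $v$ lie between two negative constants. Let $b\in(q_0,1)$ satisfy $v(b)=\bar v/2$, and put $q_1=\min\{q_0,b/8\}$. Fix a small $\epsilon>0$. For $0<t<q_1$, consider the revenue curve
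\[
R_t(q)=R(q)+\epsilon\min\{q,t\}.
\]
Its maximum is at least $1$, and its prices are $v(q)+\epsilon\min\{1,t/q\}$. If the choices of ERM are held fixed, $J$ increases by $O(t)$. No choice changes when $y\le q_0$. When $x\ge q_1$, both prices move by $O(t)$, so the choices change on a set of measure $O(t)$.

Now let $x<q_1$. Since $t/b\le\frac18\min\{1,t/x\}$, half of the new price at $x$ exceeds the new price at $b$ by at least $\frac\epsilon4\min\{1,t/x\}$. The threshold $b(x)$ therefore moves to the left of $b$. It moves by at least a constant times $\epsilon\min\{1,t/x\}$, and by at most $O(\epsilon)$. For $y$ between the two thresholds, ERM switches from $y$ to $x$. As $R(b)=\bar vb/2$ and $R(x)\le\bar vb/8$, each such switch loses at least $\bar vb/4$ when $\epsilon$ is small. Integrating over $x\in[t,q_1]$,
\[
J(R_t)\le J(R)+O(t)-\eta\,t\ln(q_1/t)
\]
for some $\eta>0$ independent of $t$. For small $t$, the ratio of $R_t$ is strictly less than that of $R$.
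\end{proof}

\section{Conclusion}

We have shown that the two sample guarantee of ERM for regular distributions is $\alpha=.610\ldots$, with an uncertainty of $.00021$. A curve with a short nonlinear portion at high prices comes within this distance of the worst case, and no curve with finitely many linear pieces attains it.

The exact value of $\alpha$ remains open. Our analysis optimizes the high prices pointwise, and it treats pairs of samples that both exceed twice the monopoly price only coarsely. An exact solution would have to account for these pairs while keeping the whole tail concave. It would also be interesting to know whether the crossing argument of Lemma~\ref{lem:mid} extends to three or more samples, or to the rescaled pricing rules of~\cite{ABB22}.

\end{document}
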